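\documentclass[12pt]{article}
\title{A Short Proof of the Law of Large Numbers\\ for Random Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stair}{\triangle_n}
\newcommand{\semi}{\mathfrak{semi}}
\newcommand{\leb}{\mathfrak{Leb}}

\begin{document}
\maketitle

\begin{abstract}
Angel, Holroyd, Romik and Vir\'ag proved that the swaps of a uniform
random sorting network, viewed as points in space-time, have limiting
distribution Lebesgue measure times the semicircle law. Their argument
rests on the limit profile of random Young tableaux. We give a short
proof that uses no limit profile. By the hook formula, a few
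consecutive swaps are nearly independent, and for a stationary
sequence this is enough. A separate elementary argument recovers their
octagon and H\"older bounds, with the same constants.
\end{abstract}

\section{Introduction}

Fix $n\ge2$ and put $N:=\binom n2$. Write $\tau_s$ for the permutation
of $\{1,\dots,n\}$ that exchanges $s$ and $s+1$, and $\rho$ for the
reversal $i\mapsto n+1-i$. A sequence $\omega=(s_1,\dots,s_N)$ with
terms in $\{1,\dots,n-1\}$ is a {\bf sorting network} if
\[
\tau_{s_1}\tau_{s_2}\cdots\tau_{s_N}=\rho .
\]
Its terms are called {\bf swap locations}. Throughout, $\omega$ is
uniformly distributed on the set $\Omega_n$ of sorting networks. The
{\bf scaled swap process} is the random probability measure
\[
\eta_n:=\frac1N\sum_{k=1}^N\delta\Big(\frac kN,\ \frac{2s_k}{n}-1\Big)
\]
on $\R^2$, where $\delta$ denotes a unit point mass. Let $\leb$ be the
uniform law on $[0,1]$, and let $\semi$ be the law with density
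$\frac2\pi\sqrt{1-y^2}$ on $(-1,1)$.

Our purpose is to give a simple proof of the main theorem of Angel,
Holroyd, Romik and Vir\'ag \cite[Theorem 2]{AHRV}.

\begin{thm}[Law of large numbers]\label{T:LLN}
For every bounded continuous $f:\R^2\to\R$,
\[
\E\,\Big|\int f\,d\eta_n-\int f\,d(\leb\times\semi)\Big|\to0
\qquad\text{as }n\to\infty .
\]
In particular, $\eta_n$ converges in distribution to
$\leb\times\semi$ in the vague topology.
\end{thm}

We deduce it from the following estimate. Here the total variation
distance between two laws is $\sup_A|\mu(A)-\nu(A)|$.

\begin{thm}[Near independence]\label{T:ind}
The joint law of any $m$ consecutive swap locations is within total
variation distance $2m^2/n$ of the law of $m$ independent copies of
$s_1$.
\end{thm}

Two further theorems of \cite{AHRV} depend on the limit profile. They
concern the {\bf configurations}
$\sigma_k:=\tau_{s_1}\cdots\tau_{s_k}$, where $\sigma_k^{-1}(i)$ is
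interpreted as the location of particle $i$ at time $k$. Both follow
from the next statement, which we also prove without the limit
profile. Set
\[
\varphi(t):=\sqrt{t(2-t)},\qquad t\in[0,1].
\]

\begin{thm}[Octagon and H\"older bounds]\label{T:oct}
For every $\eps>0$, with probability tending to $1$ as $n\to\infty$,
\[
\big|\sigma_k^{-1}(i)-\sigma_j^{-1}(i)\big|
\le n\,\varphi\Big(\frac{k-j}{N}\Big)+\eps n
\qquad\text{for all $i$ and all }0\le j\le k\le N.
\]
\end{thm}

Theorem \ref{T:oct} is treated in Section \ref{S:oct}. Nothing in that
section is needed for Theorem \ref{T:LLN}.

\subsection*{Remarks}

\paragraph{History and connections.}
Stanley \cite{St} showed that sorting networks are equinumerous with
standard Young tableaux of staircase shape, and Edelman and Greene
\cite{EG} gave a bijection. The proof of Theorem \ref{T:LLN} in
\cite{AHRV} begins with the limit profile of square tableaux, which
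Pittel and Romik \cite{PR} found by solving a variational problem. The
profile is transferred to the staircase by a coupling of hook walks.
It is then expanded near the diagonal, in order to estimate where the
largest $\delta N$ entries leave the tableau under the bijection.

Much more is now known. Local limits were constructed by Angel,
Dauvergne, Holroyd and Vir\'ag \cite{ADHV} and by Gorin and Rahman
\cite{GR}. Dauvergne \cite{D} proved the great circle conjecture of
\cite{AHRV}. That result implies Theorem \ref{T:LLN} through the
deterministic \cite[Theorem 5]{AHRV}, which we do not revisit, but its
proof is far longer and itself builds on \cite{AHRV}. We know of no
earlier proof of Theorem \ref{T:LLN} simpler than the original.

\paragraph{About the proofs.}
We quote two classical results, the hook formula and the
Edelman--Greene bijection, and prove everything else. The argument of
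\cite{AHRV} divides time into boundedly many intervals and applies
stationarity. Each interval then holds on the order of $n^2$ swaps,
which is why a limit profile is required. Our observation is that, if
errors are measured in $L^1$, the number of intervals is irrelevant.
Their length may therefore tend to infinity as slowly as we like. In
so short a time the bijection typically reads only corners of the
staircase, and these are easy to handle.

The preparatory facts are known. Lemma \ref{L:stat} and Proposition
\ref{P:semi} are from \cite{AHRV}. Lemma \ref{L:mono} appears in
\cite[Section 2.3]{ADHV}, and a hook walk version is in \cite{AHRV}.
The closest earlier argument is that of Angel, Gorin and Holroyd
\cite{AGH}, who used lower bounds on corner probabilities to show that
every pattern occurs at least $cn^2$ times. Here the lower bounds have
total mass close to $1$, so they determine the law.

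Section \ref{S:oct} applies the barrier method of Batson, Spielman and
Srivastava \cite{BSS}, in the randomized form of Srivastava and
Vershynin \cite{SV}, to a rational function that Kerov \cite{K1,K2}
associated with a Young diagram.

\section{Preliminaries}

\begin{lemma}[Stationarity]\label{L:stat}
For each $m$, the law of $(s_{k+1},\dots,s_{k+m})$ is the same for all
$0\le k\le N-m$.
\end{lemma}

\begin{proof}
We have $\tau_s\rho=\rho\tau_{n-s}$. Hence, for a sorting network,
\[
\tau_{s_2}\cdots\tau_{s_N}\tau_{n-s_1}=\tau_{s_1}\rho\,\tau_{n-s_1}=\rho .
\]
So $(s_1,\dots,s_N)\mapsto(s_2,\dots,s_N,n-s_1)$ maps the finite set
$\Omega_n$ into itself. Being injective, it preserves the uniform law.
Apply it $k$ times.
\end{proof}

\section{Young tableaux}

A {\bf Young diagram} with row lengths $\lambda_1\ge\lambda_2\ge\cdots$
is the finite set of cells
$\lambda=\{(i,j): i\ge1,\ 1\le j\le\lambda_i\}$, drawn with row $1$ on
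top. The {\bf hook number} $h_\lambda(x)$ of a cell $x$ counts $x$
itself, the cells to its right in its row, and the cells below it in
its column. A {\bf corner} is a cell with hook number $1$. A {\bf
standard tableau} of shape $\lambda$ is a numbering of the cells by
$1,\dots,|\lambda|$ that increases along rows and down columns. By the
hook formula \cite{FRT}, the number of these is
\[
d(\lambda)=\frac{|\lambda|!}{\prod_{x\in\lambda}h_\lambda(x)} .
\]

The largest entry of a standard tableau lies in a corner. For a corner
$x$, let $C(x)$ consist of the cells to the left of $x$ in its row and
those above $x$ in its column. Deleting $x$ lowers the hook numbers in
$C(x)$ by one and changes no others. So the probability that a uniform
standard tableau of shape $\lambda$ has its largest entry at $x$ is
\begin{equation}\label{E:corner}
q_\lambda(x):=\frac{d(\lambda\setminus\{x\})}{d(\lambda)}
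=\frac1{|\lambda|}\prod_{y\in C(x)}\Big(1+\frac1{h_\lambda(y)-1}\Big).
\end{equation}

\begin{lemma}[Monotonicity]\label{L:mono}
If $\lambda\subseteq\mu$ and $x$ is a corner of both, then
$q_\lambda(x)\ge q_\mu(x)$.
\end{lemma}

\begin{proof}
In \eqref{E:corner} the set $C(x)$ is the same for both diagrams,
while $|\lambda|\le|\mu|$ and $h_\lambda\le h_\mu$.
\end{proof}

The {\bf staircase} $\stair$ has row lengths $n-1,n-2,\dots,1$. It has
$N$ cells, and its corners are $x_r:=(n-r,r)$ for $1\le r\le n-1$. Put
\[
p_r:=q_{\stair}(x_r).
\]

\section{The Edelman--Greene bijection}

Given a standard tableau $T$ of shape $\stair$, perform the following
step for $k=N,N-1,\dots,1$.

\begin{quote}
Let $s_k$ be the column of the largest entry, and erase that entry.
Until the empty cell is $(1,1)$, slide into it the larger of the
entries immediately above it and immediately to its left (or the only
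such entry). Then write $0$ in $(1,1)$ and add $1$ to every entry.
\end{quote}

\begin{thm}[Edelman and Greene \cite{EG}]\label{T:EG}
The map $T\mapsto(s_1,\dots,s_N)$ is a bijection from the standard
tableaux of shape $\stair$ onto $\Omega_n$.
\end{thm}

From now on $T$ is the uniform tableau corresponding to $\omega$.

\begin{prop}[Semicircle law]\label{P:semi}
We have $\P(s_k=r)=p_r\le 3/n$ for all $k$ and $r$. As $n\to\infty$,
the law of $2s_1/n-1$ converges weakly to $\semi$.
\end{prop}

\begin{proof}
Theorem \ref{T:EG} gives $\P(s_N=r)=p_r$, and Lemma \ref{L:stat}
extends this to all $k$. The hook numbers in $C(x_r)$ are
$3,5,\dots,2r-1$ along the row and $3,5,\dots,2(n-r)-1$ along the
column. Thus
\[
p_r=\frac{a_ra_{n-r}}N,\qquad\text{where}\quad
a_r:=\prod_{j=1}^{r-1}\frac{2j+1}{2j}.
\]
By Wallis' product,
$a_r^2/r=\prod_{j=1}^{r-1}\frac{(2j+1)^2}{2j(2j+2)}$ increases to
$4/\pi$. Writing $y_r:=2r/n-1$, we obtain
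\[
p_r\le\frac4\pi\,\frac{\sqrt{r(n-r)}}{N}
=\frac2{n-1}\cdot\frac2\pi\sqrt{1-y_r^2}\le\frac3n ,
\]
and the ratio of the two sides of the first inequality tends to $1$ as
$\min(r,n-r)\to\infty$. The points $y_r$ have spacing $2/n$, so
Riemann sums give $\P(2s_1/n-1\in[a,b])\to\semi[a,b]$ whenever
$-1<a<b<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ind}]
By Lemma \ref{L:stat} it suffices to consider the last $m$ swaps. Let
$r_1,\dots,r_m$ be distinct, and suppose that the entries
$N,N-1,\dots,N-m+1$ of $T$ lie at $x_{r_1},\dots,x_{r_m}$
respectively. In each step of the bijection the empty cell starts at a
corner and moves only up and left, so it visits no other corner. Each
of our $m$ entries therefore stays in place until it is erased, and
$(s_N,\dots,s_{N-m+1})=(r_1,\dots,r_m)$.

The number of such tableaux is $d(\mu^m)$, where
$\mu^l:=\stair\setminus\{x_{r_1},\dots,x_{r_l}\}$. By Lemma
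\ref{L:mono},
\[
\P(s_N=r_1,\dots,s_{N-m+1}=r_m)\ \ge\ \frac{d(\mu^m)}{d(\mu^0)}
=\prod_{l=1}^m q_{\mu^{l-1}}(x_{r_l})\ \ge\ \prod_{l=1}^m p_{r_l}.
\]
So the product law can exceed the true law only on sequences with a
repeated term. The total variation distance is thus at most the
product measure of those sequences, which is at most
$\binom m2\max_rp_r\le 2m^2/n$.
\end{proof}

\section{Law of large numbers}

\begin{proof}[Proof of Theorem \ref{T:LLN}]
Assume $|f|\le1$. By Proposition \ref{P:semi}, the mean measure
$\E\eta_n$ is the product of the uniform law on
$\{1/N,2/N,\dots,1\}$ and the law of $2s_1/n-1$, and therefore
\begin{equation}\label{E:mean}
\E\int f\,d\eta_n\to\int f\,d(\leb\times\semi).
\end{equation}

Let $Y_k:=f(k/N,\,2s_k/n-1)$, and let $B$ be a block of at most $m$
consecutive times. The variable $|\sum_{k\in B}(Y_k-\E Y_k)|$ takes
values in $[0,2m]$. If the $s_k$ were independent, its mean would be
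at most $\sqrt m$, by the Cauchy--Schwarz inequality. Hence, by Theorem
\ref{T:ind},
\[
\E\,\Big|\sum_{k\in B}(Y_k-\E Y_k)\Big|\le\sqrt m+\frac{4m^3}n .
\]
For $m\le N$ we can partition $\{1,\dots,N\}$ into at most $2N/m$ such
blocks. Since $\int f\,d\eta_n=\frac1N\sum_kY_k$, the triangle
inequality gives
\[
\E\,\Big|\int f\,d\eta_n-\E\int f\,d\eta_n\Big|
\le\frac2{\sqrt m}+\frac{8m^2}n .
\]
With $m=\lceil n^{2/5}\rceil$ the right side is $O(n^{-1/5})$.
Together with \eqref{E:mean}, this proves the first assertion. The
vague topology is generated by the maps $\mu\mapsto\int f\,d\mu$ with
$f$ continuous and compactly supported, so $\eta_n\to\leb\times\semi$
in probability, and hence in distribution.
\end{proof}

The same proof works in any deterministic time window whose length $W$
tends to infinity with $n$, however slowly. Taking
$m=\min(W,\lceil n^{2/5}\rceil)$ shows that the empirical law of the
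scaled swap locations in the window converges to $\semi$ in
probability.

\section{Octagon and H\"older bounds}\label{S:oct}

Let $\lambda^k$ be the diagram formed by the entries $1,\dots,k$ of
$T$, and let $R_k$ be the length of its first row. As in \cite{AHRV},
we control the particles by bounding $R_k$. The difference lies in how
the bound is obtained.

\begin{prop}[First row]\label{P:row}
If $k/N\to t\in(0,1]$, then $\P(R_k>n\varphi(t)+\eps n)\to0$ for every
$\eps>0$.
\end{prop}

We place a barrier to the right of the first row, and show that it
drifts to the left as the entries $N,N-1,\dots$ are removed. For a
diagram $\lambda\subseteq\stair$ put $\ell_i:=\lambda_i-i$ for
$1\le i\le n$, and define
\begin{equation}\label{E:prod}
F_\lambda(z):=z\prod_{x\in\lambda}\Big(1-\frac1{(z-c(x))^2}\Big)
=(z+n)\prod_{i=1}^n\Big(1-\frac1{z-\ell_i}\Big),
\end{equation}
where $c(i,j):=j-i$ is the {\bf content} of a cell. The second form
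holds because the product along row $i$ telescopes to
$\frac{z+i}{z+i-1}\cdot\frac{z-\ell_i-1}{z-\ell_i}$.

The hook formula is equivalent to
\[
d(\lambda)=|\lambda|!\ \frac{\prod_{i<j}(\ell_i-\ell_j)}{\prod_i(\ell_i+n)!}
\]
(see \cite[Section 5.1.4]{Kn}). So the residue of $F_\lambda$ at
$\ell_i$, namely
$-(\ell_i+n)\prod_{j\ne i}\big(1-\frac1{\ell_i-\ell_j}\big)$, equals
$-|\lambda|\,q_\lambda(x)$ if row $i$ ends in a corner $x$. Otherwise
it vanishes, since then $\ell_{i+1}=\ell_i-1$ or $\ell_i=-n$. The first
form in \eqref{E:prod} shows that $F_\lambda(z)-z\to0$ at infinity. We
obtain Kerov's expansion
\begin{equation}\label{E:frac}
F_\lambda(z)=z-|\lambda|\sum_{\text{corners }x}\frac{q_\lambda(x)}{z-c(x)} .
\end{equation}

All contents are at most $\lambda_1-1$, and $F_\lambda(\lambda_1)=0$ by
\eqref{E:prod}. Thus $F_\lambda$ increases from $0$ to $\infty$ on
$[\lambda_1,\infty)$. Given $b>0$, define the {\bf barrier}
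$Z(\lambda)$ by
\[
Z(\lambda)>\lambda_1,\qquad F_\lambda(Z(\lambda))=b\,(|\lambda|+1).
\]

\begin{lemma}[Drift]\label{L:drift}
Let $\emptyset\ne\lambda\subseteq\stair$, let $x$ be a random corner
with law $q_\lambda$, and put $D:=Z(\lambda)-Z(\lambda\setminus\{x\})$.
Then $D>0$ and $\E D\ge b$. If $|\lambda|\ge Z(\lambda)+n$, then also
$D<1$.
\end{lemma}

\begin{proof}
Write $k=|\lambda|$ and $z=Z(\lambda)$. List the corners in order of
their contents $c_1<\dots<c_J$, and let $q_1,\dots,q_J$ be their
probabilities. Let $F_i$ and $z_i$ be the function and the barrier of
the diagram obtained by deleting corner $i$. Then
$z_i>\lambda_1-1\ge c_J$, and by \eqref{E:prod},
\begin{equation}\label{E:update}
F_\lambda(y)=F_i(y)\Big(1-\frac1{(y-c_i)^2}\Big).
\end{equation}
For $y>c_J$ set
\[
w_j(y):=1+\frac k{(z-c_j)(y-c_j)},\qquad
\pi_y(j):=\frac{q_jw_j(y)}{\sum_lq_lw_l(y)} .
\]
Evaluating $F_\lambda(z)-F_\lambda(z_i)$ once by \eqref{E:frac} and
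once by \eqref{E:update} gives
\[
(z-z_i)\sum_jq_jw_j(z_i)=b\Big(1+\frac k{(z_i-c_i)^2}\Big).
\]
Hence $z_i<z$, so the right side is at least $b\,w_i(z_i)$, and
\begin{equation}\label{E:drift}
\E D=\sum_iq_i(z-z_i)\ge b\sum_i\pi_{z_i}(i).
\end{equation}

We bound the last sum using two monotonicity properties. First,
$z_1\ge\dots\ge z_J$. Indeed, for $i<J$ corner $i$ is not in the first
row, so $z_i>\lambda_1\ge c_{i+1}+1$. Then \eqref{E:update} gives
$F_{i+1}(z_i)\ge F_i(z_i)=bk$, so that $z_{i+1}\le z_i$. Second,
\[
-\frac{d}{dy}\log w_j(y)=\frac k{(y-c_j)\big((z-c_j)(y-c_j)+k\big)}
\]
increases with $j$. So $w_l(y)/w_j(y)$ decreases in $y$ when $l>j$,
and consequently $\Pi_y(i):=\sum_{j\le i}\pi_y(j)$ is nondecreasing in
$y$. For $i\ge2$ the two properties yield
\[
\pi_{z_i}(i)=\Pi_{z_i}(i)-\Pi_{z_i}(i-1)
\ge\Pi_{z_i}(i)-\Pi_{z_{i-1}}(i-1).
\]
Summing, we get $\sum_i\pi_{z_i}(i)\ge\Pi_{z_J}(J)=1$. By
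\eqref{E:drift}, $\E D\ge b$.

Finally, suppose that $z_i\le z-1$ for some $i$. Deleting a corner
lowers each $\ell_j$ by at most $1$. So in the second form of
\eqref{E:prod}, each factor of $F_i(z_i)$ is positive and at most the
corresponding factor of $F_\lambda(z)$. Therefore
\[
\frac k{k+1}=\frac{F_i(z_i)}{F_\lambda(z)}\le\frac{z+n-1}{z+n},
\]
which means $k+1\le z+n$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:row}]
The case $t=1$ is trivial, so let $t<1$. Put $u:=\varphi(t)$, so that
$u^2+(1-t)^2=1$, and choose
\[
b:=\frac{n(1-t)}{u(N+1)},\qquad
L:=b(N-k)=\frac{n(1-t)^2}u+o(n).
\]
Write $Z_j:=Z(\lambda^j)$. The staircase has $\ell_i=n-2i$. Since
$(1-1/v)^2\ge(v-2)/v$, for $z\ge n$ we have
\[
F_{\stair}(z)^2\ge(z+n)^2\prod_{i=1}^n\frac{z-n+2i-2}{z-n+2i}=z^2-n^2 .
\]
In particular $F_{\stair}(n/u)\ge b(N+1)$, so $Z_N\le n/u$ and
\begin{equation}\label{E:start}
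Z_N-L\le nu+o(n).
\end{equation}

Given $\lambda^N,\dots,\lambda^j$, the restriction of $T$ to
$\lambda^j$ is uniform, so Lemma \ref{L:drift} applies to
$D_j:=Z_j-Z_{j-1}$. For large $n$ and $k<j\le N$ we have
$j\ge n/u+n\ge Z_j+n$. Thus $D_j$ lies in $[0,1]$ and has conditional
mean at least $b$. For $\theta>0$, convexity gives
$e^{-\theta D_j}\le1-(1-e^{-\theta})D_j$. Conditioning successively,
\[
\E\,e^{-\theta(Z_N-Z_k)}\le e^{-(1-e^{-\theta})L}
\le e^{-\theta L+\theta^2L/2}.
\]
Markov's inequality with $\theta=\eps n/(2L)$ now gives
\[
\P\big(Z_k\ge Z_N-L+\eps n/2\big)\le e^{-\eps^2n^2/(8L)}\to0 .
\]
Since $R_k<Z_k$, the result follows from \eqref{E:start}.
\end{proof}

The passage from $R_k$ to the particles follows \cite{AHRV}. Edelman
and Greene \cite{EG} showed that the inverse of their bijection is an
insertion algorithm, of which we need only the first row. Start with
an empty list and read $s_1,s_2,\dots$ in turn. Each term $s$ replaces
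the leftmost element of the list that is at least $s$, or is appended
if there is none. By their theorem, the list has length $R_k$ after
$k$ steps.

\begin{proof}[Proof of Theorem \ref{T:oct}]
The list is always increasing, and the element in a given position can
only decrease with time. By induction on $h$, once an increasing
subsequence $v_1<\dots<v_h$ has been read, the list has an $h$th
element, and that element is at most $v_h$. So strictly increasing
subsequences of $s_1,\dots,s_k$ have length at most $R_k$.

Let $I(j,k)$ be the greatest length of a strictly monotone subsequence
of $s_{j+1},\dots,s_k$. Replacing every $s_l$ by $n-s_l$ preserves
$\Omega_n$ (conjugate by $\rho$), and exchanges increasing and
decreasing subsequences. Fix an integer $M$ and put
$k_a:=\lfloor aN/M\rfloor$. By this symmetry, Lemma \ref{L:stat} and
Proposition \ref{P:row}, with probability tending to $1$,
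\[
I(k_a,k_{a'})\le n\,\varphi\Big(\frac{a'-a}M\Big)+\frac{\eps n}2
\qquad\text{for all integers }0\le a<a'\le M .
\]
Every interval $[j,k]$ with $j<k$ lies in some $[k_a,k_{a'}]$ with
$(a'-a)/M\le(k-j)/N+2/M$. As $\varphi$ is increasing and uniformly
continuous, for $M$ large enough the last display implies
$I(j,k)\le n\varphi((k-j)/N)+\eps n$ for all $j<k$.

A particle that travels from location $v$ to $v+h$ must use the swaps
$v,v+1,\dots,v+h-1$ in this order, and similarly in the other
direction. Hence $|\sigma_k^{-1}(i)-\sigma_j^{-1}(i)|\le I(j,k)$.
\end{proof}

We conclude by recovering the statements in \cite{AHRV}. Apply Theorem
\ref{T:oct} to particle $\sigma_k(i)$ over the time intervals $[0,k]$
and $[k,N]$. With probability tending to $1$, for all $i$ and $k$,
\begin{align*}
|\sigma_k(i)-i|&\le n\varphi(k/N)+\eps n,\\
|\sigma_k(i)-(n+1-i)|&\le n\varphi(1-k/N)+\eps n .
\end{align*}
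Since $\eps$ is arbitrary, these are the octagon bounds
\cite[Theorem 4]{AHRV}.

Next define the scaled trajectory by
$T_i(k/N):=2\sigma_k^{-1}(i)/n-1$ and linear interpolation. We have
$2\varphi(t)\le\sqrt{8t}$, and interpolation contributes an error of
at most $4/n$. So for each $\eps>0$, with probability tending to $1$,
\[
|T_i(t)-T_i(s)|\le\sqrt8\,|t-s|^{1/2}+\eps\qquad\text{for all }i,s,t.
\]
On this event each $T_i$ is uniformly within $\eps$ of the function
$t\mapsto\inf_s\{T_i(s)+\sqrt8\,|t-s|^{1/2}\}$. That function belongs
to the compact set of H\"older$(\sqrt8,\frac12)$ maps from $[0,1]$ to
$[-1,1]$. Therefore the trajectories of any chosen sequence of
particles have subsequential limits in distribution, and every such
limit is supported on this set. This gives both parts of
\cite[Theorem 3]{AHRV}.

\end{document}
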